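\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title[The weak $L^4$ criterion for bilinear multipliers]{A short proof of the weak $L^4$ criterion for bilinear Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slav\'ikov\'a proved that a bilinear Fourier multiplier maps $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$ if its symbol has more than $n/2$ derivatives in $L^{4,\infty}(\R^{2n})$. We derive this theorem and its Besov endpoint from Plancherel's theorem, the Cauchy--Schwarz inequality and a cutoff in space. The proof needs no wavelets, no combinatorial decomposition and no interpolation. We also obtain her two counterexamples from one explicit construction.
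\end{abstract}

\maketitle

\section{Introduction and overview of the results}\label{S:intro}

A function $m$ on $\R^{2n}$ defines the bilinear multiplier operator
\begin{equation}\label{E:T}
T_m(f,g)(x)=\int_{\R^n}\int_{\R^n} m(\xi,\eta)\wh f(\xi)\wh g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\,d\eta,
\end{equation}
where $f,g$ are Schwartz functions and $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. We are interested in when $T_m$ is bounded from $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$.

B\'enyi and Torres~\cite{BT} found that it is not enough for $m$ and all its derivatives to be bounded. It becomes enough if, in addition, $m\in L^q$ for some $q<4$, as shown by Grafakos, He and Slav\'ikov\'a~\cite{GHS} with the wavelet method of~\cite{GHH}. Kato, Miyachi and Tomita~\cite{KMT} treated symbols whose derivatives are dominated by a slowly varying weight in $L^{4,\infty}$. Slav\'ikov\'a~\cite[Theorem 1.1]{S} then removed the weight and reduced the number of derivatives from $n+\varepsilon$ to $n/2+\varepsilon$. Her result is the following.

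\begin{thm}\label{T:main}
Let $s>n/2$, and suppose that $(I-\Delta)^{s/2}m\in L^{4,\infty}(\R^{2n})$. Then $T_m$ extends to a bounded operator from $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$, and
$$
\|T_m(f,g)\|_{L^1}\le C_{n,s}\|(I-\Delta)^{s/2}m\|_{L^{4,\infty}}\|f\|_{L^2}\|g\|_{L^2}.
$$
\end{thm}

The proof in~\cite{S}, which is the only earlier one known to us, expands $m$ in product wavelets and splits each matrix of coefficients by a combinatorial argument. The purpose of this note is to give a direct proof, which occupies Sections~\ref{S:lemma} and~\ref{S:proof}.

There are two observations. First, a symbol in $L^{4,\infty}$ gives a bounded operator from $L^2\times L^2$ to $L^2$, with no smoothness at all. This estimate is contained in~\cite{KMT}, where it comes from multilinear real interpolation. We prove it in a few lines, using that the level sets of $\min\{|\wh f(\xi)|,|\wh g(\eta)|\}$ are product sets. Second, if $\wh m$ is supported in a ball of radius $R$, then $T_m$ is local at scale $R$. Passing from $L^2$ to $L^1$ on cubes of side $R$ costs a factor $R^{n/2}$, which accounts for the $n/2$ derivatives. The argument also gives the Besov endpoint~\cite[Theorem 3.1]{S}; see Theorem~\ref{T:besov}.

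Theorem~\ref{T:main} is accompanied in~\cite{S} by two negative results, proved there with random signs. In Section~\ref{S:examples}, which is independent of the rest, we obtain both from a symbol with a quadratic phase.

\begin{thm}\label{T:sharp}
Let $s$ be a positive even integer and let $\mu\colon(0,1)\to[0,\infty)$ be non-increasing, with $\lambda^4\mu(\lambda)$ unbounded. Then there is a smooth $m$, bounded together with each of its derivatives, such that
$$
|\{|(I-\Delta)^{s/2}m|>\lambda\}|\le\mu(\lambda),\quad 0<\lambda<1,
$$
and $T_m$ is not bounded from $L^2\times L^2$ to $L^1$.
\end{thm}

\begin{thm}\label{T:four}
There is a smooth $m\in L^4(\R^{2n})$, bounded together with each of its derivatives, such that $T_m$ is not bounded from $L^2\times L^2$ to $L^1$.
\end{thm}

Section~\ref{S:comparison} relates our arguments to earlier ones.

\medskip
{\it Notation.} We write $|E|$ for Lebesgue measure and
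$$
\|m\|_{L^{4,\infty}}=\sup_{\lambda>0}\lambda|\{|m|>\lambda\}|^{1/4}.
$$
The operator $(I-\Delta)^{s/2}$ acts on tempered distributions by multiplying the Fourier transform by $(1+4\pi^2|x|^2)^{s/2}$. The inverse Fourier transform of $h$ is $\check h$. For a cube $Q$, the concentric cube with $a$ times its side is $aQ$. The functions $f$ and $g$ are always Schwartz functions; the bounded extensions follow by density.

\section{An elementary lemma}\label{S:lemma}

For a measurable function $m$ on $\R^n\times\R^n$ put
$$
[m]=\sup_{A,B}\,(|A||B|)^{-1/4}\|m\|_{L^2(A\times B)},
$$
where $A,B\subset\R^n$ range over the sets of finite positive measure. If $[m]<\infty$, then the $L^2$ norms of $m$ on unit cubes are uniformly bounded. In that case $m$ is a tempered distribution and~\eqref{E:T} converges absolutely.

Since $[\,\cdot\,]$ is invariant under translations, Minkowski's integral inequality gives
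\begin{equation}\label{E:young}
[K*m]\le\|K\|_{L^1}[m].
\end{equation}
Moreover,
\begin{equation}\label{E:weak}
[m]\le\sqrt2\,\|m\|_{L^{4,\infty}},
\end{equation}
because if $\|m\|_{L^{4,\infty}}=1$, then every set $E$ of finite measure satisfies
$$
\int_E|m|^2\le\int_0^\infty\min\{|E|,t^{-2}\}\,dt=2|E|^{1/2}.
$$

\begin{lm}\label{L:L2}
If $[m]<\infty$, then $\|T_m(f,g)\|_{L^2}\le\sqrt2\,[m]\|f\|_{L^2}\|g\|_{L^2}$.
\end{lm}

\begin{proof}
Let $F=|\wh f|^2$ and $G=|\wh g|^2$, normalized so that $\int F=\int G=1$. With $u(\xi,\eta)=\min\{F(\xi),G(\eta)\}$ we have
$$
F(\xi)G(\eta)\le u(\xi,\eta)\big(F(\xi)+G(\eta)\big).
$$
By Fubini's theorem, $T_m(f,g)=\check h$, where
$$
h(\zeta)=\int_{\R^n} m(\xi,\zeta-\xi)\wh f(\xi)\wh g(\zeta-\xi)\,d\xi.
$$
The Cauchy--Schwarz inequality gives
$$
|h(\zeta)|^2\le\int_{\R^n}(|m|^2u)(\xi,\zeta-\xi)\,d\xi\,\int_{\R^n}\big(F(\xi)+G(\zeta-\xi)\big)\,d\xi,
$$
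and the last integral equals $2$. Integrating in $\zeta$ and using Plancherel's theorem, we get $\|T_m(f,g)\|_{L^2}^2\le2\int_{\R^{2n}}|m|^2u$.

Now $\{u>t\}=A_t\times B_t$, where $A_t=\{F>t\}$ and $B_t=\{G>t\}$. Hence
$$
\int_{\R^{2n}}|m|^2u=\int_0^\infty\|m\|_{L^2(A_t\times B_t)}^2\,dt
\le[m]^2\int_0^\infty\frac{|A_t|+|B_t|}{2}\,dt=[m]^2.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Fix a smooth function $\varphi_0$ on $\R^{2n}$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge3/2$. Put $\varphi_k(x)=\varphi_0(2^{-k}x)-\varphi_0(2^{1-k}x)$ for $k\ge1$, and define $\Lambda_km$ by $\wh{\Lambda_km}=\varphi_k\wh m$ for $k\ge0$. We prove the following stronger statement. By~\eqref{E:weak} it contains~\cite[Theorem 3.1]{S}, which has $\|\Lambda_km\|_{L^{4,\infty}}$ in place of $[\Lambda_km]$.

\begin{thm}\label{T:besov}
Let $m$ be a tempered distribution on $\R^{2n}$ for which the series below converges. Then $m$ is a function with $[m]<\infty$, and
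$$
\|T_m(f,g)\|_{L^1}\le C_n\Big(\sum_{k=0}^\infty2^{kn/2}[\Lambda_km]\Big)\|f\|_{L^2}\|g\|_{L^2}.
$$
\end{thm}

Each dyadic piece is handled by the next proposition.

\begin{prop}\label{P:local}
If $[m]<\infty$ and $\wh m$ is supported in the open ball of radius $R$ about the origin, then
$$
\|T_m(f,g)\|_{L^1}\le\sqrt2\,5^nR^{n/2}[m]\|f\|_{L^2}\|g\|_{L^2}.
$$
\end{prop}

\begin{proof}
Tile $\R^n$ by a grid of cubes $Q$ of side $R$. For each $Q$ choose a smooth function $0\le\chi_Q\le1$ that equals $1$ on $3Q$ and is supported in $5Q$.

Formula~\eqref{E:T} says that $T_m(f,g)(x)$ is the distribution $\wh m$ applied to the test function $(y,z)\mapsto f(x+y)g(x+z)$. If $x\in Q$ and $|(y,z)|<R$, then $x+y$ and $x+z$ lie in $3Q$. Therefore
$$
T_m(f,g)=T_m(\chi_Qf,\chi_Qg)\quad\text{on }Q.
$$
By the Cauchy--Schwarz inequality on $Q$ and Lemma~\ref{L:L2},
\begin{align*}
\|T_m(f,g)\|_{L^1(Q)}&\le R^{n/2}\|T_m(\chi_Qf,\chi_Qg)\|_{L^2}\\
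&\le\sqrt2\,R^{n/2}[m]\|f\|_{L^2(5Q)}\|g\|_{L^2(5Q)}.
\end{align*}
Sum over $Q$ and apply the Cauchy--Schwarz inequality to the sum. Since almost every point lies in exactly $5^n$ of the cubes $5Q$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:besov}]
As $\sum_{k\le N}\varphi_k=\varphi_0(2^{-N}\cdot)$, we have $m=\sum_k\Lambda_km$ in the sense of tempered distributions. Since $\sum_k[\Lambda_km]<\infty$, the series also converges locally in $L^2$, and $[m]\le\sum_k[\Lambda_km]$. Testing it against $\wh f(\xi)\wh g(\eta)e^{2\pi ix\cdot(\xi+\eta)}$ gives
$$
T_m(f,g)(x)=\sum_{k=0}^\infty T_{\Lambda_km}(f,g)(x),\quad x\in\R^n.
$$
Apply Proposition~\ref{P:local} to the $k$-th term with $R=2^{k+1}$, and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $M=(I-\Delta)^{s/2}m$. Then $\Lambda_km=K_k*M$, where $K_k$ is the Schwartz function with $\wh{K_k}(x)=\varphi_k(x)(1+4\pi^2|x|^2)^{-s/2}$. For $k\ge1$ we have $\wh{K_k}(2^kx)=2^{-ks}h_k(x)$, with
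$$
h_k(x)=\big(\varphi_0(x)-\varphi_0(2x)\big)(4^{-k}+4\pi^2|x|^2)^{-s/2}.
$$
The functions $h_k$ are supported in $\{1/2\le|x|\le3/2\}$, and each of their derivatives is bounded uniformly in $k$. So their inverse Fourier transforms are uniformly bounded in $L^1$, and rescaling gives $\|K_k\|_{L^1}\le C_{n,s}2^{-ks}$. After enlarging the constant this holds for $k=0$ too. By~\eqref{E:young} and~\eqref{E:weak},
$$
\sum_{k=0}^\infty2^{kn/2}[\Lambda_km]\le\sqrt2\,C_{n,s}\|M\|_{L^{4,\infty}}\sum_{k=0}^\infty2^{k(n/2-s)}.
$$
The last series converges because $s>n/2$, and Theorem~\ref{T:besov} applies.
\end{proof}

\section{Proofs of Theorems~\ref{T:sharp} and~\ref{T:four}}\label{S:examples}

Both symbols are sums of blocks. The $N$-th block has height $a_N$, lives on a cube of side $L_N$, and oscillates at rate $R_N$.

\begin{prop}\label{P:blocks}
Let $a_N>0$ and $L_N,R_N\ge1$, $N=1,2,\dots$, satisfy
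\begin{equation}\label{E:parameters}
\sup_Na_NR_N^k<\infty\ \text{ for every }k\ge0,\qquad a_N(L_NR_N)^{n/2}\to\infty.
\end{equation}
Then there are disjoint cubes $P_N\subset\R^{2n}$ of side $L_N$ and a smooth function $m$, supported in their union, such that
\begin{equation}\label{E:derivatives}
|\partial^\alpha m|\le C_\alpha a_NR_N^{|\alpha|}\quad\text{on }P_N
\end{equation}
for all $N$ and $\alpha$, and $T_m$ is not bounded from $L^2\times L^2$ to $L^1$. In particular, $m$ and each of its derivatives are bounded.
\end{prop}

\begin{proof}
Fix a smooth $\Phi$ supported in $(-1/2,1/2)^{2n}$ and equal to $1$ on $[-1/4,1/4]^{2n}$. Let $v_N\in\R^n$ tend to infinity so fast that the closed cubes $P_N$ with center $(v_N,v_N)$ and side $L_N$ form a disjoint, locally finite family. Set
\begin{align*}
\sigma_N(\xi,\eta)&=\Phi(\xi/L_N,\eta/L_N)\,e^{i\pi R_N|\xi+\eta|^2/L_N},\\
m(\xi,\eta)&=\sum_Na_N\sigma_N(\xi-v_N,\eta-v_N).
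\end{align*}
The derivatives of order $k$ of $\sigma_N(L_N\,\cdot)$ are $O((L_NR_N)^k)$, which gives~\eqref{E:derivatives}.

Fix a smooth $\psi$ supported in $[-1/4,1/4]^n$ with $\|\psi\|_{L^2}=1$. Put $f_N(x)=L_N^{n/2}\check\psi(L_Nx)$ and $g_N(x)=e^{2\pi iv_N\cdot x}f_N(x)$, so that $\|g_N\|_{L^2}=1$. By the choice of supports,
$$
|T_m(g_N,g_N)|=a_N|w_N|,\quad\text{where}\quad\wh{w_N}(\zeta)=e^{i\pi R_N|\zeta|^2/L_N}\wh{f_N^2}(\zeta).
$$
Plancherel's theorem gives $\|w_N\|_{L^2}^2=\|f_N\|_{L^4}^4=cL_N^n$ with $c=\|\check\psi\|_{L^4}^4>0$. For $t>0$, the inverse Fourier transform of $e^{i\pi t|\zeta|^2}$ has constant modulus $t^{-n/2}$. Since $\|f_N^2\|_{L^1}=1$, it follows that $\|w_N\|_{L^\infty}\le(L_N/R_N)^{n/2}$. Consequently,
$$
\|T_m(g_N,g_N)\|_{L^1}\ge a_N\frac{\|w_N\|_{L^2}^2}{\|w_N\|_{L^\infty}}\ge c\,a_N(L_NR_N)^{n/2}\to\infty.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
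Choose $a_N\in(0,1)$ with $a_N^4\mu(a_N)\ge4^N$. Let $R_N=1$ and $L_N^{2n}=2^{-N}\mu(a_N)$. Then $L_N\ge1$ and $a_NL_N^{n/2}\ge2^{N/4}$, so Proposition~\ref{P:blocks} provides a symbol $m$. As $s$ is even, $(I-\Delta)^{s/2}$ is a differential operator. After dividing $m$ by a constant, \eqref{E:derivatives} gives $|(I-\Delta)^{s/2}m|\le a_N$ on $P_N$ for every $N$. Since $\mu$ is non-increasing,
$$
|\{|(I-\Delta)^{s/2}m|>\lambda\}|\le\sum_{N:\,a_N>\lambda}2^{-N}\mu(a_N)\le\mu(\lambda).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:four}]
Take $L_N=2^{N^2}$, $R_N=2^N$ and $a_N=2^{-nN^2/2-nN/4}$. Then $a_N(L_NR_N)^{n/2}=2^{nN/4}$, and~\eqref{E:parameters} holds. The symbol from Proposition~\ref{P:blocks} satisfies
$$
\|m\|_{L^4}^4\le C\sum_Na_N^4L_N^{2n}=C\sum_N2^{-nN}<\infty.\qedhere
$$
\end{proof}

\section{Comparison with earlier arguments}\label{S:comparison}

The reduction of Theorem~\ref{T:main} to symbols with compactly supported Fourier transform is taken from~\cite{S}. The difference lies in the proof for such symbols. In~\cite{S} it rests on Meyer's wavelets, the wavelet characterization of $L^p$, the Marcinkiewicz interpolation theorem, a splitting lemma for matrices in $\ell^{4,\infty}$, and almost orthogonality estimates. Lemma~\ref{L:L2} and the cutoff in Proposition~\ref{P:local} replace all of these. The bound for $K_k$ replaces the appeal to the embedding theorem of Seeger and Trebels~\cite{ST}.

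The closest work in method is that of Kato, Miyachi and Tomita. The proof of~\cite[Proposition 3.4]{KMT} establishes the dual form of Lemma~\ref{L:L2}, with $\|m\|_{L^{4,\infty}}$ in place of $[m]$, by interpolation. Following Boulkhemair, they also reach $L^1$ by summing $L^2$ norms over cubes; see also~\cite{KMT2}. Their argument covers pseudodifferential operators, which ours does not. For multipliers, as noted in~\cite{S}, it yields $R^n$ where Proposition~\ref{P:local} has $R^{n/2}$. Here the $L^2$ estimate is applied to $m$ itself, and the only loss is the factor $|Q|^{1/2}$. Localization to cubes is a standard device. It appears, for instance, in the wavelet-free treatment of rough bilinear singular integrals by Bhojak and Shrivastava~\cite{BS}, which continues with Fourier series expansions.

Testing on product sets goes back to Varopoulos~\cite[Lemma 5.1]{V}, who used it to characterize the matrices that are the sum of one with $\ell^2$-bounded rows and one with $\ell^2$-bounded columns. This is the kind of splitting constructed in~\cite{S}. Lemma~\ref{L:L2} uses the testing condition directly, so no splitting of $m$ is needed.

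Finally, the arrangement of blocks in Section~\ref{S:examples}, the dependence of the oscillation on $\xi+\eta$, and the scales in the proof of Theorem~\ref{T:four} follow~\cite{S}. We have only replaced the random signs by a quadratic phase, the classical example of a bounded function that is not an $L^1$ multiplier~\cite{H}.

\end{document}
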